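\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\rb}{{\rm b}}
\newcommand{\rt}{{\rm t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Reissner-Mindlin system on thin domains]{Sharp resolvent asymptotics for the Reissner-Mindlin system on thin domains}
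\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Reissner-Mindlin system with free boundary conditions on a domain of $\R^N$ having $1\le d<N$ thin directions of size $\delta$. Buoso and Ferraresso conjectured that its resolvent converges to that of an averaged system at the sharp rate $\delta^{1/2}$. We prove this bound for all the domains in their class, and show that it is optimal for the class. For an individual domain the rate is governed by the barycentre of the sections. If the barycentre is of class $C^{1,\alpha}$, the optimal rate is $\delta^{(1+\alpha)/2}$; in particular, it is $\delta$ for the cylinder. We also remove the zero-average assumption on the thin components: on the whole of $L^2$, the resolvent is approximated in norm by the direct sum of the averaged resolvent, a bending resolvent and a torsion resolvent.
\end{abstract}

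\maketitle

\section{Introduction}

The Reissner-Mindlin (RM) model describes an elastic plate of thickness $t$ through the deflection $w$ of its midplane and the rotation $\beta$ of its fibres. With free boundary conditions on a domain $G\subset\R^N$, it is associated with the energy
\begin{equation}\label{energy}
\int_G\Big(\frac{E}{12(1-\sigma^2)}\big[(1-\sigma)|\eps(\beta)|^2+\sigma(\Div\beta)^2\big]+\frac{Ek_0}{2(1+\sigma)t^2}|\nabla w-\beta|^2\Big)
\end{equation}
and the mass $\int_G(\frac{t^2}{12}|\beta|^2+w^2)$. Here $\eps(\beta)$ is the symmetric gradient, $E>0$ is the Young modulus, $\sigma\in(-\frac1{N-1},1)$ is the Poisson ratio and $k_0>0$ is the correction factor. In this paper $t$ is fixed, and $G=\Omega_\delta$ collapses along $d$ directions onto a smooth domain $\Omega\subset\R^{N-d}$ as $\delta\to0^+$.

For scalar second order Neumann problems, the limit is found by averaging over the sections \cite{HR}. Systems of elasticity type are harder, since Korn's second inequality degenerates with $\delta$ \cite{Har}, and since stretching, bending and torsion live on different scales. We refer to \cite{Cia,TV} for the classical theories of plates and rods, and to \cite{DDFR} for eigenvalue expansions. Operator norm estimates for three-dimensional elasticity were obtained by Cherednichenko and Vel\v ci\'c \cite{CV} for infinite periodic plates, and by the same authors with \v Zubrini\'c \cite{CVZ} for infinite periodic rods with constant section.

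The RM system on thin domains was studied in arbitrary dimension by Buoso and Ferraresso \cite{BF}. Let $A_\delta$ be the RM operator on $\Omega_\delta$, shifted by the identity, let $A_0$ be the averaged operator on $\Omega$, and let $\mathcal E_\delta$ extend functions constantly in the thin variables. Assuming that the thin components of $\beta$ have zero average on each section, they obtain that
\[
\omega(\delta):=\|A_\delta^{-1}\mathcal E_\delta-\mathcal E_\delta A_0^{-1}\|\to0 .
\]
They give the bound $\omega(\delta)\le C\delta^{1/2}$ for cylinders over a ball or a cube \cite[Thm.~6.2]{BF}, and they conjecture that this rate holds for all their domains and is sharp.

We settle this conjecture. Let $c(x)$ be the barycentre of the rescaled section over $x\in\Omega$; in general it is only a Lipschitz function. We prove in Theorem \ref{thm:upper} that
\[
\omega(\delta)\le C\delta^{1/2}\ \text{ for every domain},\qquad
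\omega(\delta)\le C\delta^{(1+\alpha)/2}\ \text{ if }c\in C^{1,\alpha},\ 0<\alpha\le1 .
\]
The first bound cannot be replaced by any function which is $o(\delta^{1/2})$, and the second is attained for every $\alpha$ (Theorems \ref{thm:upper} and \ref{thm:sharp}). Thus the conjectured rate is sharp for the class. It is not sharp for any single domain, for which one always has $\omega(\delta)=o(\delta^{1/2})$. For the cylinder with $\sigma\ne0$ the exact order is $\delta$. When the sections are uniformly Lipschitz, Theorem \ref{thm:exact} identifies the error up to $O(\delta)$ as the solution of a fourth order problem driven by $Dc$.

We also dispense with the assumption on the averages. Theorem \ref{thm:main} states that, on the whole of $L^2$,
\begin{equation}\label{intro}
\big\|A_\delta^{-1}-A_0^{-1}\oplus(A^\rb_\delta)^{-1}\oplus(A^\rt)^{-1}\oplus0\big\|\le C\delta^{\tau/2},
\end{equation}
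where $A^\rb_\delta$ is a fourth order bending operator and $A^\rt$ is a torsion operator, present only if $d\ge2$. The exponent $\tau$ is always positive. It takes the optimal value $1$ if $d=1$, or if the sections are uniformly Lipschitz domains. For rougher sections with $d\ge2$ we do not determine the best exponent in \eqref{intro}. The torsion term cannot be dropped even for zero-average data, and this corrects the compact convergence statement of \cite[Thm.~5.1]{BF} when $d\ge2$ (Remark \ref{rem:torsion}). Finally, if the zero-average condition is imposed on the form domain, the rate is $\delta$ for all domains, and for $d=1$ the eigenvalues converge at the rate $\delta^2$ (Theorem \ref{thm:constrained}).

Several ingredients have known ancestors. Our substitute for a uniform Korn inequality is a version, for variable sections and any codimension, of Griso's decomposition of displacements \cite{Gr1,Gr2}. We prove it by gluing local rigid motions, in the spirit of \cite{FJM}. The correctors are the classical ones of Poisson, Kirchhoff and Saint-Venant. A $\delta$-dependent fourth order term is also kept in the approximating resolvents of \cite{CV,CVZ}. The coupling through $Dc$ is that of shallow shell theory \cite{Cia}; our point is that it alone is responsible for the slower rates of $\omega$.

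Section 2 collects the tools. In Section 3 we define the operators and prove the decomposition, and in Section 4 we build approximate solutions. Section 5 contains the proof of \eqref{intro}, and Section 6 deals with the conjecture.

\section{Preliminaries and notation}

Let $n=N-d\ge1$, let $\Omega\subset\R^n$ be a bounded smooth domain with outer normal $\nu$, and let $\bB$ be the unit ball of $\R^d$. As in \cite{BF}, a \emph{thin domain} is a family
\[
\Omega_\delta=\{(x,\delta y):(x,y)\in\Omega_1\},\qquad \Omega_1=L(\Omega\times\bB),\qquad L(x,y)=(x,L_x(y)),
\]
where $L$ is bilipschitz. Let $K$ bound $|L_x|$ and the Lipschitz constants of $L$ and $L^{-1}$. The sections are $S(x)=L_x(\bB)$, and we set
\[
\av v(x)=\int_{S(x)}v(x,y)\,dy,\quad g=\av1,\quad \cM v=\frac{\av v}g,\quad c=\cM y,\quad z=y-c(x).
\]
Throughout, $\delta$ is small and
\[
h=\delta^{1/2},\qquad \|v\|_{m,h}=\sum_{j=0}^mh^j\|D^jv\|_{L^2(\Omega)} .
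\]
All spaces are real. Norms without a subscript are $L^2$ norms, and $O(\cdot)$ applied to a function refers to its $L^2$ norm. Unless otherwise stated, constants depend only on $\Omega,d,K$ and the parameters in \eqref{energy}. When we take $\tau=1$ in Lemma \ref{lem:warp}, they also depend on the Lipschitz character of the sections.

The Poincar\'e inequality holds uniformly on the sections. Each section contains a ball of radius $1/K$, so that for vectors $q$ and matrices $M$
\begin{equation}\label{affine}
|q|+|M|\le C\|q+My\|_{L^2(S(x))} .
\end{equation}
A bilipschitz image $Z\subset\R^N$ of a ball of radius $s$ is a John domain. Hence, by \cite{DRS}, for each $\eta\in H^1(Z)^N$ there is an infinitesimal rigid motion $R$ with
\begin{equation}\label{korn}
s^{-1}\|\eta-R\|_{L^2(Z)}+\|D(\eta-R)\|_{L^2(Z)}\le C\|\eps(\eta)\|_{L^2(Z)},
\end{equation}
where $C$ depends only on $N$ and the bilipschitz constant.

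On $\Omega$ we use the standard inequalities $h\|\nabla v\|\le C(\|v\|+h^2\|D^2v\|)$ and
\begin{equation}\label{trace}
\int_{\p\Omega}v^2+\frac1s\int_{\{\dist(x,\p\Omega)<s\}}v^2\le C\|v\|\,\|v\|_{H^1}\qquad(0<s<1).
\end{equation}
Extending $v\in H^1(\Omega)$ and mollifying at scale $h$, we obtain $v^h$ with
\begin{equation}\label{moll}
h^{-1}\|v-v^h\|+\|v^h\|_{H^1}+h\|v^h\|_{H^2}\le C\|v\|_{H^1}.
\end{equation}
A \emph{partition of unity at scale $s$} is a smooth partition of unity $(\phi_k)$ on $\overline\Omega$, subordinate to balls $B(x_k,s)$ with $x_k\in\Omega$ and bounded overlap, such that $|D^j\phi_k|\le Cs^{-j}$ for $j\le2$. For small $s$, the sets $\Omega\cap B(x_k,s)$ are star-shaped with respect to balls of radius $s/8$. They are therefore uniformly bilipschitz to a ball of radius $s$.

The next lemma is the first step of the classical regularity theory by difference quotients, see \cite[Ch.~4]{Nec}. The Lipschitz constant enters only through the difference quotient of the coefficients, whence the linear dependence.

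\begin{lemma}\label{lem:reg}
Let $\mathsf D$ be $\nabla$ or $\eps$ (and $m=1$), or $D^2$ (and $m=2$), acting on vector-valued functions on $\Omega$. Let $\mathsf a$ be a symmetric Lipschitz tensor field with $C_0^{-1}\le\mathsf a\le C_0$. If $u\in H^m$ and $|\int_\Omega\mathsf a\,\mathsf Du\cdot\mathsf Dv|\le C_1\|v\|_{H^{m-1}}$ for all $v\in H^m$, then
\[
\|u\|_{H^{m+1}}\le C\big(C_1+(1+\|\nabla\mathsf a\|_\infty)\|u\|_{H^m}\big),
\]
where $C$ depends only on $C_0$, $\Omega$ and the dimensions.
\end{lemma}

We now compare nearby sections.

\begin{lemma}\label{lem:leib}
For $x,x'\in\Omega$,
\begin{equation}\label{symdiff}
S(x)\,\triangle\,S(x')\subset\{y:\dist(y,\p S(x))\le K|x-x'|\}.
\end{equation}
If $v\in H^1(\Omega_1)$, then $\av v\in H^1(\Omega)$ and
\[
|\nabla\av v-\av{\nabla_xv}|\le C\av{|v|+|\nabla_yv|}\quad\text{a.e. in }\Omega.
\]
In particular $g$, $c$ and $\av{z_jz_l}$ are Lipschitz.
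\end{lemma}

\begin{proof}
If $\dist(y,\p S(x))>K|x-x'|$, the linear homotopy between $L_x$ and $L_{x'}$ avoids $y$ on $\p\bB$. The two maps then have the same degree at $y$. Since they are injective, \eqref{symdiff} follows.

Pulling back by $L_x$ and using the trace inequality in $\bB$, we get
\[
\int_{S(x)\setminus S(x')}|f|\le C|x-x'|\,\|f\|_{W^{1,1}(S(x))}.
\]
For $v\in C^1(\R^N)$ this gives
\[
\Big|\av v(x')-\av v(x)-\int_{S(x')}\big(v(x',y)-v(x,y)\big)dy\Big|\le C|x-x'|\,\|v(x,\cdot)\|_{W^{1,1}(S(x)\cup S(x'))}.
\]
So $\av v$ is Lipschitz, and the estimate follows by letting $x'\to x$. Finally, $C^1(\R^N)$ is dense in $H^1(\Omega_1)$: Lipschitz functions are dense by pull-back, and they can be extended and mollified.
\end{proof}

Let $\so(d)$ be the space of skew-symmetric $d\times d$ matrices. For $a\in\so(d)$, the \emph{warping function} $\chi_x[a]\in H^1(S(x))$ is the zero-mean minimiser of $\int_{S(x)}|ay+\nabla\chi|^2dy$. It is linear in $a$. The field $\Gamma_x[a]=ay+\nabla\chi_x[a]$ is orthogonal in $L^2(S(x))$ to all gradients, and in particular to constants. We set
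\[
T_x(a,a')=\int_{S(x)}\Gamma_x[a]\cdot\Gamma_x[a']\,dy=\int_{S(x)}\Gamma_x[a]\cdot a'y\,dy .
\]
On a ball with centre $y_0$, the field $a(y-y_0)$ is orthogonal to gradients. Hence $C^{-1}|a|^2\le T_x(a,a)\le C|a|^2$.

\begin{lemma}\label{lem:warp}
There are $\tau=\tau(K,d)\in(0,1]$ and extensions of $\chi_x[a]$, linear in $a$ and bounded by $C|a|$ in $H^1(\R^d)$, such that
\begin{gather}
\int_{\{\dist(y,\p S(x))\le s\}}|\Gamma_x[a]|^2dy\le Cs^\tau|a|^2\qquad(0<s\le1),\label{strip}\\
|T_x(a,a)-T_{x'}(a,a)|+\|\Gamma_x[a]-\Gamma_{x'}[a]\|^2_{L^2(S(x))}\le C|x-x'|^\tau|a|^2.\label{holder}
\end{gather}
One can take $\tau=1$ if $d=1$, or if the sections are Lipschitz domains with uniformly bounded Lipschitz character.
\end{lemma}

\begin{proof}
For $d=1$ we have $\so(d)=\{0\}$. Let $d\ge2$ and $|a|=1$. The function $\chi_x[a]\circ L_x$ solves a uniformly elliptic Neumann problem in $\bB$, whose datum is the divergence of a bounded field. By Meyers' estimate \cite{Gro}, it is bounded in $W^{1,p}$ for some $p=p(K,d)>2$. By Jones' theorem \cite{Jon} and a cut-off, $\chi_x[a]$ has an extension which is bounded in $W^{1,p}(\R^d)\cap H^1(\R^d)$. The strip in \eqref{strip} has measure at most $Cs$, so \eqref{strip} holds with $\tau=1-2/p$.

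Suppose now that $S(x)$ is Lipschitz. Since $\chi_x[a]$ is harmonic with bounded Neumann datum, the nontangential maximal function of its gradient is bounded in $L^2(\p S(x))$ \cite{JK,Ver}. So the integral of $|\nabla\chi_x[a]|^2+|\chi_x[a]|^2$ over the inner half of the strip is at most $Cs$. Extension by local reflections gives the same bound on the outer half.

For \eqref{holder} we may assume $K|x-x'|\le1$. By minimality, \eqref{symdiff} and \eqref{strip},
\[
T_x(a,a)\le\int_{S(x)}|\Gamma_{x'}[a]|^2\le T_{x'}(a,a)+C|x-x'|^\tau,
\]
and the same holds with $x,x'$ exchanged. By orthogonality, the gap in the first inequality equals $\|\Gamma_x[a]-\Gamma_{x'}[a]\|^2_{L^2(S(x))}$.
\end{proof}

\section{The Reissner-Mindlin system in the thin domain}

We transplant functions from $\Omega_\delta$ to $\Omega_1$, without rescaling their components. Thus $\nabla$ becomes $\nabla_\delta=(\nabla_x,\delta^{-1}\nabla_y)$, and $\eps$ becomes the corresponding symmetric gradient $\eps_\delta$. We write $\beta=(\beta^I,\beta^{II})\in\R^n\times\R^d$, and set
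\[
\varrho=\frac{t^2}{12},\qquad\kappa=\frac{Ek_0}{2(1+\sigma)t^2},\qquad\mu=\frac E{24(1+\sigma)},\qquad\gamma=\frac\sigma{1+(d-1)\sigma}.
\]
The tensor $\bC e=2\mu(e+\frac\sigma{1-\sigma}(\tr e)I)$ is positive definite on symmetric $N\times N$ matrices. For $U=(\beta,w)$ and $V=(\eta,v)$ let
\begin{gather*}
(U,V)=\int_{\Omega_1}(\varrho\,\beta\cdot\eta+wv),\\
Q_\delta(U,V)=\int_{\Omega_1}\Big(\bC\eps_\delta(\beta):\eps_\delta(\eta)+\kappa(\nabla_\delta w-\beta)\cdot(\nabla_\delta v-\eta)\Big)+(U,V).
\end{gather*}
We equip $\cH=L^2(\Omega_1)^{N+1}$ with this scalar product. The form $Q_\delta$ on $H^1(\Omega_1)^{N+1}$ defines the self-adjoint operator $A_\delta\ge1$, with compact inverse $B_\delta$. We write $\|V\|_\delta=Q_\delta(V,V)^{1/2}$.

For a symmetric $n\times n$ matrix $e$, put $\widehat e=\diag(e,-\gamma(\tr e)I_d)$. A direct computation gives
\begin{equation}\label{planestress}
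\bC\widehat e=\diag(\bC_0e,0),\qquad\bC_0e=2\mu\big(e+\gamma(\tr e)I_n\big),
\end{equation}
so $\bC_0$ is positive definite. Consider the mutually orthogonal closed subspaces
\[
\cH_0=\{(u(x),0,\varphi(x))\},\quad\cH_\rb=\{(0,b(x),0)\},\quad\cH_\rt=\{(0,a(x)z,0):a(x)\in\so(d)\},
\]
with orthogonal projections $P_0,P_\rb,P_\rt$. On them we define the following forms, with $H^1$, $H^2$ and $H^1$ as respective domains:
\begin{align*}
Q_0(u,\varphi;\xi,\psi)&=\int_\Omega g\big(\bC_0\eps(u):\eps(\xi)+\kappa(\nabla\varphi-u)\cdot(\nabla\psi-\xi)+\varrho\,u\cdot\xi+\varphi\psi\big),\\
Q^\rb_\delta(b,\zeta)&=\delta^2\fb(b,\zeta)+\varrho\int_\Omega g\,b\cdot\zeta,\qquad\fb(b,\zeta)=\int_{\Omega_1}\bC_0(z\cdot D^2b):(z\cdot D^2\zeta),\\
Q^\rt(a,\Theta)&=\int_\Omega\Big(\mu\sum_iT_x(\p_ia,\p_i\Theta)+\kappa T_x(a,\Theta)\Big)+\varrho\int_{\Omega_1}az\cdot\Theta z .
\end{align*}
Here $z\cdot D^2b=\sum_jz_jD^2b_j$. The coefficients of $\fb$ are Lipschitz and uniformly positive definite, by Lemma \ref{lem:leib} and \eqref{affine}. Let $A_0,A^\rb_\delta,A^\rt$ be the associated operators. Let $B_0,B^\rb_\delta,B^\rt$ be their inverses, extended by zero to $\cH$. The operator $A_0$ is the averaged operator of \cite{BF}, with the constants of \eqref{energy}. Up to a fixed equivalence of norms, the quantity in the conjecture is
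\[
\omega(\delta)=\|(B_\delta-B_0)P_0\| .
\]

A \emph{decomposition} of $\eta\in H^1(\Omega_1)^N$ is a representation
\begin{equation}\label{dec}
\eta^I=\xi(x)-\delta\,D\zeta(x)^Ty+r^I,\qquad\eta^{II}=\zeta(x)+\Theta(x)y+r^{II},
\end{equation}
with $\xi\in H^1(\Omega)^n$, $\zeta\in H^2(\Omega)^d$, $\Theta\in H^1(\Omega;\so(d))$ and $r\in H^1(\Omega_1)^N$. Its \emph{size} is
\[
\|\xi\|_{H^1}+\|\Theta\|_{H^1}+\|\zeta\|_{2,h}+\delta^{-1}\|r\|+\|\nabla_\delta r\| .
\]

\begin{proposition}\label{prop:dec}
Let $V=(\eta,v)\in H^1(\Omega_1)^{N+1}$. Then $\eta$ has a decomposition of size at most $C\|V\|_\delta$. Moreover, with $\psi=\cM v$,
\begin{gather}
\|\psi\|_{H^1}+\delta^{-1}\|v-\psi\|+\delta^{-1}\|\cM\nabla_xv-\nabla\psi\|\le C\|V\|_\delta,\label{psi}\\
\|(I-P_0-P_\rb-P_\rt)V\|\le Ch\|V\|_\delta .\label{compl}
\end{gather}
\end{proposition}

\begin{proof}
Assume $\|V\|_\delta=1$.

\textbf{Step 1: local rigid motions.} Let $(\phi_k)$ be a partition of unity at scale $\delta$, and let $Z_k=\{(x,y)\in\Omega_1:|x-x_k|<\delta\}$. The maps $(x,y)\mapsto(x,\delta L_x(y/\delta))$ are uniformly bilipschitz. Hence the subset of $\Omega_\delta$ corresponding to $Z_k$ is uniformly bilipschitz to a ball of radius $\delta$. By \eqref{korn}, there are fields
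\[
R_k=\big(\xi_k(x)-\delta(D\zeta_k)^Ty,\ \zeta_k(x)+\Theta_ky\big),
\]
with $\xi_k,\zeta_k$ affine and $\Theta_k\in\so(d)$ constant, such that $r_k=\eta-R_k$ satisfies
\[
\sum_k\Big(\delta^{-2}\|r_k\|^2_{L^2(Z_k)}+\|\nabla_\delta r_k\|^2_{L^2(Z_k)}\Big)\le C .
\]

\textbf{Step 2: gluing.} Set $(\xi,\zeta,\Theta,\theta,\tilde r)=\sum_k\phi_k(\xi_k,\zeta_k,\Theta_k,D\zeta_k,r_k)$. Then $\delta^{-1}\|\tilde r\|+\|\nabla_\delta\tilde r\|\le C$. For $j=1,2$ we have
\[
\sum_kD^j\phi_k\otimes R_k=-\sum_kD^j\phi_k\otimes r_k=O(\delta^{1-j}).
\]
The left-hand side is affine in $y$. By \eqref{affine}, the sums $\sum_kD^j\phi_k\otimes(\zeta_k,\Theta_k,\delta D\zeta_k)$ are therefore $O(\delta^{1-j})$ as well. This gives
\[
\|\nabla\Theta\|+\|D\zeta-\theta\|+\delta\|D\theta\|+\delta\|D^2\zeta\|\le C .
\]
So \eqref{dec} holds with $r^{II}=\tilde r^{II}$ and $r^I=\tilde r^I+\delta(D\zeta-\theta)^Ty$, and $r$ obeys the required bound. By \eqref{dec} and \eqref{affine}, $\xi,\zeta,\Theta$ are bounded in $L^2$. Interpolation gives $\|\zeta\|_{2,h}\le C$. Since
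\begin{equation}\label{epsx}
\eps_x(\eta^I)=\eps(\xi)-\delta\,y\cdot D^2\zeta+\eps_x(r^I),
\end{equation}
Korn's inequality in $\Omega$ bounds $\|\xi\|_{H^1}$.

\textbf{Step 3: the remaining estimates.} We have $\|\nabla_\delta v\|\le\|\nabla_\delta v-\eta\|+\|\eta\|\le C$. Thus \eqref{psi} follows from the Poincar\'e inequality on the sections and from Lemma \ref{lem:leib}, applied to $v$ and to $v-\psi$. Finally $V=(\xi,\zeta+\Theta c+\Theta z,\psi)+O(h)$, which proves \eqref{compl}.
\end{proof}

We call $V$ \emph{normalised} if $\|V\|_\delta\le1$ and $\eta$ comes with a decomposition of size at most $1$. By Proposition \ref{prop:dec}, a linear functional is bounded in the norm dual to $\|\cdot\|_\delta$ by $C$ times its supremum over normalised $V$.

\begin{lemma}\label{lem:rem}
Let $r\in H^1(\Omega_1)$ satisfy $\delta^{-1}\|r\|+\|\nabla_\delta r\|\le1$. Let $p\in\{1,z_1,\dots,z_d\}$ and $M\in H^1(\Omega)^n$. Then
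\[
\Big|\int_{\Omega_1}p\,M\cdot\nabla_xr\Big|\le C\delta\|M\|_{H^1}+Ch\big(\delta+\|\nabla_xr\|\big)^{1/2}\|M\cdot\nu\|_{L^2(\p\Omega)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:leib}, $m=\av{pr}$ satisfies $m=O(\delta)$ and $\nabla m=\av{p\nabla_xr}+O(\delta)$. Integrate $\int_\Omega M\cdot\nabla m$ by parts and apply \eqref{trace} to $m$.
\end{proof}

\section{Approximate solutions}

We treat the three subspaces in turn. In this section $V=(\eta,v)$ is normalised, and $\xi,\zeta,\Theta,r,\psi$ are as in \eqref{dec} and \eqref{psi}. We call $\eps_\delta(\beta)$ the \emph{strain} of $(\beta,w)$, and $\nabla_\delta w-\beta$ its \emph{shear}.

Let $F\in\cH_0$ with $\|F\|\le1$. Write $B_0F=(u,0,\varphi)$ and $\Sigma=\bC_0\eps(u)$. By Lemma \ref{lem:reg}, $\|u\|_{H^2}\le C$, and the natural boundary condition reads $\Sigma\nu=0$. Define
\[
U^0=\big(u,\,-\delta\gamma(\Div u)z,\,\varphi\big),\qquad\Lambda_F(\zeta)=\delta\sum_{j=1}^d\int_\Omega g\,\Sigma\nabla c_j\cdot\nabla\zeta_j .
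\]
Note that $U^0=B_0F+O(\delta)$ and
\begin{equation}\label{Lambda}
|\Lambda_F(\zeta)|\le C\delta\|D\zeta\|\le Ch\|\zeta\|_{1,h}.
\end{equation}

\begin{lemma}\label{lem:stretch}
The strain of $U^0$ is $\widehat{\eps(u)}+O(\delta)$, and its shear is $(\nabla\varphi-u,O(\delta))$. The error in the strain lies in the off-diagonal blocks. Moreover
\[
Q_\delta(U^0,V)=(F,V)+\Lambda_F(\zeta)+O(\delta).
\]
\end{lemma}

\begin{proof}
The first assertions follow by differentiation. By \eqref{planestress} and \eqref{psi}, up to $O(\delta)$ the difference $Q_\delta(U^0,V)-(F,V)$ equals
\[
\int_{\Omega_1}\Big(\Sigma:\eps_x(\eta^I)+\kappa(\nabla\varphi-u)\cdot(\nabla\psi-\eta^I)\Big)+\big(B_0F-F,(\eta^I,0,\psi)\big).
\]
Write $\eta^I=\xi'-\delta(D\zeta)^Tz+r^I$, where $\xi'=\xi-\delta(D\zeta)^Tc\in H^1(\Omega)^n$. The pair $(\xi',\psi)$ contributes zero, by the equation for $B_0F$. The term $r^I$ contributes $O(\delta)$, by Lemma \ref{lem:rem} and $\Sigma\nu=0$. The middle term has zero average on each section, and
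\[
\cM\,\p_i\Big(-\delta\sum_jz_j\p_l\zeta_j\Big)=\delta\sum_j\p_ic_j\,\p_l\zeta_j .
\]
So it contributes $\Lambda_F(\zeta)$.
\end{proof}

For $b\in H^3(\Omega)^d$ we define
\[
U^\rb[b]=\Big(-\delta(Db)^Tz,\ \ b+\delta^2\gamma\big((\Delta b\cdot z)z-\tfrac12|z|^2\Delta b\big),\ \ \delta\,b\cdot z\Big).
\]
We also put $\zeta^\sharp=\zeta+(\Theta c)^h$. By \eqref{moll},
\begin{equation}\label{sharp}
\|\zeta^\sharp-\zeta\|_{H^1}\le C,\qquad\delta\|D^2(\zeta^\sharp-\zeta)\|\le Ch,\qquad\zeta^\sharp=\cM\eta^{II}+O(h).
\end{equation}

\begin{lemma}\label{lem:bend}
Let $b\in H^2(\Omega)^d$ satisfy $|Q^\rb_\delta(b,f)|\le\|f\|_{1,h}$ for all $f\in H^2(\Omega)^d$. Then $\|b\|_{3,h}\le C$ and $U^\rb[b]=(0,b,0)+O(h)$. The strain of $U^\rb[b]$ is $\widehat e+O(h)$ with $e=-\delta\,z\cdot D^2b$, and its shear is $O(h)$. Moreover
\[
Q_\delta(U^\rb[b],V)=Q^\rb_\delta(b,\zeta^\sharp)+O\big(h+h^{1/2}\|\nabla_xr^I\|^{1/2}\big).
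\]
\end{lemma}

\begin{proof}
\textbf{Step 1: regularity.} Taking $f=b$ gives $\|b\|_{2,h}\le C$. For general $f$, \eqref{moll} yields
\[
\delta^2\fb(b,f)=\delta^2\fb(b,f^h)+Q^\rb_\delta(b,f-f^h)-\varrho\int_\Omega g\,b\cdot(f-f^h)=O(h\|f\|_{H^1}).
\]
By Lemma \ref{lem:reg}, $\|b\|_{H^3}\le Ch^{-3}$.

\textbf{Step 2: strain and shear.} We now know that $\delta Db$ and $\delta^2D^3b$ are $O(h)$, while $\delta^2D^2b=O(\delta)$. The $xx$ block of the strain is therefore $e+O(h)$. Since $\eps_y((q\cdot z)z-\frac12|z|^2q)=(q\cdot z)I_d$, the $yy$ block is exactly $-\gamma(\tr e)I_d$. In the off-diagonal blocks the terms $\pm Db$ cancel, and in the thin components of the shear the terms $\pm b$ cancel. All other terms are $O(h)$.

\textbf{Step 3: the equation.} By \eqref{planestress},
\[
Q_\delta(U^\rb[b],V)=-\delta\int_{\Omega_1}\bC_0(z\cdot D^2b):\eps_x(\eta^I)+\varrho\int_\Omega g\,b\cdot\cM\eta^{II}+O(h).
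\]
Insert \eqref{epsx} with $y=c+z$. The terms independent of $y$ drop out because $\av z=0$. By \eqref{sharp}, the right-hand side equals
\[
Q_\delta^\rb(b,\zeta^\sharp)-\sum_j\int_{\Omega_1}z_jM_j:\eps_x(r^I)+O(h),\qquad M_j=\delta\,\bC_0D^2b_j .
\]
We have $\|M_j\|\le C$ and $\|M_j\|_{H^1}\le C/h$. So $\|M_j\|_{L^2(\p\Omega)}\le Ch^{-1/2}$ by \eqref{trace}, and Lemma \ref{lem:rem} concludes the proof.
\end{proof}

The warping functions need not be differentiable in $x$, so we regularise them. Let $(\phi_k)$ be a partition of unity at scale $h$. For $a:\Omega\to\so(d)$, write $\Gamma[a](x,y)=\Gamma_x[a(x)](y)$ and
\[
\bar T_x=\sum_k\phi_k(x)T_{x_k},\qquad\bar\chi[a]=\sum_k\phi_k(x)\chi_{x_k}[a(x)](y),\qquad\bar\Gamma[a]=ay+\nabla_y\bar\chi[a].
\]
By Lemma \ref{lem:warp}, $|\bar T_x-T_x|\le Ch^\tau$ and $|\nabla\bar T|\le C/h$. Moreover, in $L^2(\Omega_1)$,
\begin{equation}\label{bar}
\begin{gathered}
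\|\bar\chi[a]\|+\|\bar\Gamma[a]\|+h^{-\tau/2}\|\bar\Gamma[a]-\Gamma[a]\|\le C\|a\|,\\
\|\nabla_x\bar\chi[a]\|+\|\nabla_x\bar\Gamma[a]\|\le Ch^{-1}\|a\|_{1,h}.
\end{gathered}
\end{equation}

Let $F\in\cH_\rt$ with $\|F\|\le1$. Let $a$ solve the problem defining $B^\rt F$, with $\bar T$ in place of $T$. Then $\|a\|_{H^1}\le C$, and $\|a\|_{H^2}\le C/h$ by Lemma \ref{lem:reg}. Furthermore, for all $a'\in H^1(\Omega;\so(d))$,
\begin{equation}\label{aeq}
Q^\rt(a,a')=\big(F,(0,a'z,0)\big)+O(h^\tau\|a'\|_{H^1}).
\end{equation}
In particular $(0,az,0)=B^\rt F+O(h^\tau)$. With $\bar b=(ac)^h$, we define $U^\rt=(\beta,w)$ by
\[
\beta^I_i=\delta\big(\p_i\bar b\cdot y+\bar\chi[\p_ia]\big),\qquad\beta^{II}=ay-\bar b,\qquad w=-\delta\big(\bar b\cdot y+\bar\chi[a]\big).
\]

\begin{lemma}\label{lem:tors}
We have $U^\rt=(0,az,0)+O(h)$. The diagonal blocks of the strain of $U^\rt$ are $O(h)$, its $(x_i,y)$ entries are $\frac12\bar\Gamma[\p_ia]$, and its shear is $(O(h),-\bar\Gamma[a])$. Moreover
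\[
Q_\delta(U^\rt,V)=(F,V)+O(h^{\tau/2}).
\]
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{moll} and \eqref{bar}. Replacing $\bar\Gamma$ by $\Gamma$, we find that up to $O(h^{\tau/2})$ the quantity $Q_\delta(U^\rt,V)$ equals
\[
\int_{\Omega_1}\Big(\mu\sum_i\Gamma[\p_ia]\cdot(\p_i\eta^{II}+\delta^{-1}\nabla_y\eta^I_i)+\kappa\Gamma[a]\cdot(\eta^{II}-\delta^{-1}\nabla_yv)+\varrho\,az\cdot\eta^{II}\Big).
\]
On each section, $\Gamma$ is orthogonal to gradients and to constants. By \eqref{dec}, this integral is therefore
\[
Q^\rt(a,\Theta)+\mu\sum_i\int_{\Omega_1}\Gamma[\p_ia]\cdot\p_ir^{II}+O(\delta).
\]
By \eqref{aeq}, $Q^\rt(a,\Theta)=(F,V)+O(h^\tau)$.

To bound the terms with $r^{II}$, let
\[
\vartheta=\min\{1,\ \delta^{-1}\dist(x,\p\Omega),\ \delta^{-1}(1-|L_x^{-1}(y)|)\}.
\]
Then $\vartheta r^{II}\in H^1_0(\Omega_1)^d$, and both $\vartheta r^{II}$ and $(1-\vartheta)r^{II}$ have gradient $O(1)$. By \eqref{strip}, and by \eqref{trace} applied to $\p_ia$,
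\[
\int_{\{\vartheta<1\}}|\Gamma[\p_ia]|^2\le C(\delta^\tau+\delta/h)\le Ch^\tau .
\]
So $(1-\vartheta)r^{II}$ contributes $O(h^{\tau/2})$. For $\vartheta r^{II}$, we replace $\Gamma$ by $\bar\Gamma$ again and integrate by parts. By \eqref{bar}, the result is $O(h^{\tau/2}+\delta/h)$.
\end{proof}

\section{Norm resolvent asymptotics without constraints}

Let $\la_j(\delta)$ be the eigenvalues of $A_\delta$, in non-decreasing order and repeated according to multiplicity. Let $\tilde\la_j(\delta)$ be those of $A_0\oplus A^\rb_\delta\oplus A^\rt$. The eigenvalues of $A^\rb_\delta$ have the form $1+\delta^2\ell_i$, with $\ell_i\geq0$ independent of $\delta$.

\begin{theorem}\label{thm:main}
For every thin domain, with $\tau$ as in Lemma \ref{lem:warp},
\[
\sup_j\Big|\frac1{\la_j(\delta)}-\frac1{\tilde\la_j(\delta)}\Big|\le\big\|B_\delta-B_0-B^\rb_\delta-B^\rt\big\|\le C\delta^{\tau/2}.
\]
In particular the error is $O(\delta^{1/2})$ if $d=1$, or if the sections are uniformly Lipschitz.
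\end{theorem}

\begin{proof}
The first inequality follows from the min-max principle. Put $\widetilde B=B_0+B^\rb_\delta+B^\rt$ and let $F\in\cH$ with $\|F\|\le1$. Let $U^0$ and $U^\rt$ be associated with $P_0F$ and $P_\rt F$. Write $B^\rb_\delta F=(0,b,0)$, and set
\[
U_F=U^0+U^\rb[b]+U^\rt .
\]
Then $U_F=\widetilde BF+O(h^\tau)$.

\textbf{Step 1: error in the energy norm.} Let $V$ be normalised. Lemma \ref{lem:stretch} and \eqref{Lambda} give $Q_\delta(U^0,V)=(P_0F,V)+O(h)$. Lemma \ref{lem:bend} and \eqref{sharp} give $Q_\delta(U^\rb[b],V)=(P_\rb F,V)+O(h^{1/2})$. Together with Lemma \ref{lem:tors} and \eqref{compl}, this yields $Q_\delta(U_F,V)=(F,V)+O(h^{\tau/2})$. Hence
\begin{equation}\label{enerr}
\|B_\delta F-U_F\|_\delta\le Ch^{\tau/2}.
\end{equation}

\textbf{Step 2: the energy of $U_F$.} By the three lemmas of Section 4, the following hold up to $O(h)$:
\begin{itemize}
\item the block-diagonal part of the strain of $U_F$ is $\widehat e$, with $e=\eps(u)-\delta z\cdot D^2b$;
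\item its off-diagonal entries are $\frac12\bar\Gamma[\p_ia]$;
\item the shear is $(\nabla\varphi-u,-\bar\Gamma[a])$;
\item $U_F=(u,b+az,\varphi)$.
\end{itemize}
These leading terms produce no cross terms in $Q_\delta(U_F,U_F)$, because of the block structure and because $\av z=0$. Since $\bar\Gamma[a]-\Gamma[a]$ is a gradient in $y$,
\[
\|\bar\Gamma[a]\|^2=\|\Gamma[a]\|^2+\|\bar\Gamma[a]-\Gamma[a]\|^2=\int_\Omega T_x(a,a)+O(h^\tau),
\]
and likewise for $\p_ia$. Using \eqref{aeq}, we obtain
\[
Q_\delta(U_F,U_F)=Q_0(u,\varphi;u,\varphi)+Q^\rb_\delta(b,b)+Q^\rt(a,a)+O(h^\tau)=(F,\widetilde BF)+O(h^\tau).
\]

\textbf{Conclusion.} Expanding the square in \eqref{enerr},
\[
(F,B_\delta F)=2(F,U_F)-Q_\delta(U_F,U_F)+\|B_\delta F-U_F\|_\delta^2=(F,\widetilde BF)+O(h^\tau).
\]
As $B_\delta-\widetilde B$ is self-adjoint, its norm is $O(h^\tau)$.
\end{proof}

\begin{rem}\label{rem:torsion}
Neither of the additional terms can be removed. First, $B^\rb_\delta$ converges strongly to the non-compact operator $P_\rb$, so the compact operators $B_\delta$ have no limit in norm.

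Second, let $d\ge2$, $\Omega_1=\Omega\times\bB$ and $U=(0,ay,0)$, with a constant $a\in\so(d)\setminus\{0\}$. The strain of $U$ vanishes and $\int_\bB ay\cdot\nabla_yv=0$. Hence $A_\delta U=(1+\kappa/\varrho)U$ for every $\delta$. This eigenfunction has zero average on each section and is orthogonal to $\cH_0$. So no subsequence of $B_\delta U$ converges to an element of $\cH_0$, and the compact convergence stated in \cite[Thm.~5.1]{BF} fails for $d\ge2$. For zero-average data, Theorem \ref{thm:main} shows that the correct limit is $B_0+B^\rt$. The convergence $\omega(\delta)\to0$ is not affected.
\end{rem}

\section{The rate of convergence}

We first prove the conjectured bound and its refinements. No assumption on the sections is needed.

\begin{theorem}\label{thm:upper}
For every thin domain the following hold.
\begin{enumerate}[(i)]
\item $\omega(\delta)\le C\delta^{1/2}$, and $\omega(\delta)=o(\delta^{1/2})$ as $\delta\to0^+$.
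\item If $c\in C^{1,\alpha}(\overline\Omega)^d$ with $0<\alpha\le1$, then $\omega(\delta)\le C(1+\|c\|_{C^{1,\alpha}})\,\delta^{(1+\alpha)/2}$.
\item If $\sigma\ne0$, then $\liminf_{\delta\to0^+}\omega(\delta)/\delta>0$.
\end{enumerate}
In particular, $\omega(\delta)$ has exact order $\delta$ when $c\in C^{1,1}$ and $\sigma\neq0$.
\end{theorem}

\begin{proof}
Let $F\in\cH_0$ with $\|F\|\le1$, and let $\tilde c\in C^{1,1}(\overline\Omega)^d$. In $\Lambda_F$ we write $c=(c-\tilde c)+\tilde c$. For the first part we use H\"older's inequality and the embedding $H^1(\Omega)\subset L^{2+4/n}(\Omega)$. In the second we integrate by parts; there is no boundary term, since $\Sigma$ is symmetric and $\Sigma\nu=0$. This gives
\[
|\Lambda_F(\zeta)|\le C\delta\|D(c-\tilde c)\|_{L^{n+2}}\|D\zeta\|+C\delta\|D\tilde c\|_{W^{1,\infty}}\|\zeta\| .
\]
By Lemma \ref{lem:stretch},
\begin{equation}\label{upper}
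\|B_\delta F-U^0\|_\delta\le C\big(\delta+h\|D(c-\tilde c)\|_{L^{n+2}}+\delta\|D\tilde c\|_{W^{1,\infty}}\big).
\end{equation}
Since $U^0=B_0F+O(\delta)$, the same bound holds for $\omega(\delta)$. The choice $\tilde c=0$ gives $\omega(\delta)\le Ch$. The density of smooth functions in $W^{1,n+2}(\Omega)$ gives $\omega(\delta)=o(h)$.

For (ii), let $\tilde c$ be the mollification at scale $h$ of a $C^{1,\alpha}$ extension of $c$. Then $|D(c-\tilde c)|+h|D^2\tilde c|\le Ch^\alpha\|c\|_{C^{1,\alpha}}$, and \eqref{upper} gives the claim.

For (iii), fix $F$ with $\Div u\not\equiv0$; this is possible because the range of $B_0$ is dense in the domain of $Q_0$. The field $Y=(0,(\Div u)z,0)$ is orthogonal to $\cH_0\oplus\cH_\rb\oplus\cH_\rt$. Decompose $B_\delta F-U^0$ by Proposition \ref{prop:dec}. Only $r^{II}$ contributes to the scalar product with $Y$, and $r^{II}=O(\delta h)$ by \eqref{upper}. Therefore
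\[
((B_\delta-B_0)F,Y)=-\gamma\delta\|Y\|^2+O(\delta h),
\]
and $\gamma\ne0$.
\end{proof}

Next we identify the leading term of the error. For $F\in\cH$, let $\cK_\delta F=(0,b_F,0)$, where
\begin{equation}\label{bF}
Q^\rb_\delta(b_F,\zeta)=-\Lambda_{P_0F}(\zeta)\qquad\text{for all }\zeta\in H^2(\Omega)^d .
\end{equation}

\begin{theorem}\label{thm:exact}
For every thin domain,
\[
\|(B_\delta-B_0)P_0-\cK_\delta\|\le C\delta^{(3+\tau)/4}.
\]
In particular, if $\tau=1$ then $\big|\omega(\delta)-\|\cK_\delta\|\big|\le C\delta$. If also $\sigma\ne0$, then $\omega(\delta)$ has exact order $\delta+\|\cK_\delta\|$.
\end{theorem}

\begin{proof}
Let $F\in\cH_0$ with $\|F\|\le1$. By \eqref{Lambda}, Lemma \ref{lem:bend} applies to $b_F/(Ch)$. Thus $\|b_F\|_{3,h}\le Ch$ and $U^\rb[b_F]=\cK_\delta F+O(\delta)$. It remains to estimate
\[
W=U^0+U^\rb[b_F]-B_\delta F .
\]
By \eqref{Lambda} and \eqref{sharp}, $\Lambda_F(\zeta)-\Lambda_F(\zeta^\sharp)=O(\delta)$. So Lemmas \ref{lem:stretch} and \ref{lem:bend} give, for normalised $V$,
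\begin{equation}\label{Wres}
|Q_\delta(W,V)|\le C\big(\delta+h^{3/2}\|\nabla_xr^I\|^{1/2}\big).
\end{equation}
In particular $\|W\|_\delta\le Ch^{3/2}$.

Now let $G\in\cH$ with $\|G\|\le1$, and let $U_G$ be as in the proof of Theorem \ref{thm:main}, built from functions $u,b,a,\bar b$. Then $\|U_G\|_\delta\le C$, and $U_G$ has the explicit decomposition
\begin{gather*}
\xi=u+\delta(Db)^Tc,\qquad\zeta=b-\bar b,\qquad\Theta=a,\qquad r^I_i=\delta\bar\chi[\p_ia],\\
r^{II}=-\delta\gamma(\Div u)z+\delta^2\gamma\big((\Delta b\cdot z)z-\tfrac12|z|^2\Delta b\big).
\end{gather*}
Its size is bounded, and $\|\nabla_xr^I\|\le Ch$ by \eqref{bar}. Hence \eqref{Wres} gives $Q_\delta(W,U_G)=O(\delta)$. By \eqref{enerr},
\[
(W,G)=Q_\delta(W,U_G)+Q_\delta(W,B_\delta G-U_G)=O\big(\delta+h^{(3+\tau)/2}\big).
\]
This proves the estimate. The last assertion follows from Theorem \ref{thm:upper}(iii).
\end{proof}

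We can now prove optimality. In (i)--(iii) below, all the sections can be taken to be unit balls. Since the norm in Theorem \ref{thm:main} is at least $\omega(\delta)$, the bound $\delta^{1/2}$ in that theorem is optimal too.

\begin{theorem}\label{thm:sharp}
Fix $\Omega$, $d$ and the parameters in \eqref{energy}.
\begin{enumerate}[(i)]
\item The supremum of $\omega(\delta)$ over all thin domains with $K\le2$ has exact order $\delta^{1/2}$.
\item For every positive function $f$ with $f(\delta)=o(\delta^{1/2})$, there is a thin domain with $\limsup_{\delta\to0^+}\omega(\delta)/f(\delta)=\infty$.
\item For every $\alpha\in(0,1)$, there is a thin domain with $c\in C^{1,\alpha}$ for which $\omega(\delta)$ has exact order $\delta^{(1+\alpha)/2}$.
\item If a thin domain has $\tau=1$ and $\omega(\delta)=O(\delta)$, then $c\in H^2_{\rm loc}(\Omega)^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
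Fix a ball $\mathcal O\Subset\Omega$. Choose $u\in C_c^\infty(\Omega)^n$ equal to a multiple of $x$ on $\mathcal O$, so that $\bC_0\eps(u)=I_n$ there. Since $g$ is Lipschitz, $(u,0,0)$ lies in the domain of $A_0$. Let $F=A_0(u,0,0)$. Then
\begin{equation}\label{local}
\Lambda_F(\zeta)=\delta\int_{\mathcal O}g\,Dc:D\zeta\qquad\text{for }\zeta\in C^\infty_c(\mathcal O)^d .
\end{equation}

\textbf{Step 1: a lower bound.} Let $q_l\ge0$ with $\sum_{l\ge1}q_l\le1$, and take
\[
L_x(y)=y+c(x),\qquad c(x)=\mathbf e_1\sum_{l\ge1}q_l2^{-l}\sin(2^lx_1).
\]
Then $K\le2$ and $\tau=1$. The function $g$ and the coefficients of $\fb$ are constant, and $F$ does not depend on $(q_l)$.

Let $k$ be defined by $2^{-k-1}<h\le2^{-k}$. Let $\zeta=\mathbf e_1\phi(x)\sin(2^kx_1)$, where $\phi\in C_c^\infty(\mathcal O)$ is fixed and $\int\phi=2$. Since $|2^l-2^k|\ge2^{k-1}$ for $l\ne k$, an integration by parts gives
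\[
\int\phi\cos(2^lx_1)\cos(2^kx_1)\,dx=\mathbf 1_{\{l=k\}}+O(2^{-k}),
\]
uniformly in $l$. By \eqref{local}, $\Lambda_F(\zeta)=\delta|\bB|\,(2^kq_k+O(1))$. On the other hand, integrating by parts twice,
\[
|Q^\rb_\delta(b_F,\zeta)|\le C\|b_F\|\big(\delta^2\|D^4\zeta\|+\|\zeta\|\big)\le C\|b_F\| .
\]
From \eqref{bF} and Theorem \ref{thm:exact} we conclude that
\begin{equation}\label{lower}
\omega(\delta)\ge C^{-1}q_k\,\delta^{1/2}-C\delta,
\end{equation}
with $C$ independent of $(q_l)$.

\textbf{Step 2: proof of (i)--(iii).} The upper bounds come from Theorem \ref{thm:upper}. For (i), take $q_k=1$ and $q_l=0$ for $l\ne k$. For (ii), choose increasing integers $k_j\ge2j$ such that $\delta_j=4^{-k_j}$ satisfies $f(\delta_j)\le4^{-j}\delta_j^{1/2}$. Take $q_{k_j}=2^{-j}$, and $q_l=0$ otherwise. Then \eqref{lower} gives $\omega(\delta_j)/f(\delta_j)\ge C^{-1}2^j$ for large $j$. For (iii), take $q_l=(2^\alpha-1)2^{-l\alpha}$. Then $Dc$ is a Weierstrass function of class $C^{0,\alpha}$, and $q_k\ge(2^\alpha-1)h^\alpha$.

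\textbf{Step 3: proof of (iv).} Here constants may depend on the domain and on $\mathcal O$. By Theorem \ref{thm:exact}, $\|b_F\|\le C\delta$. We also know that $\delta\|D^2b_F\|\le Ch$. Divide \eqref{bF} by $\delta$ and let $\delta\to0^+$. By \eqref{local},
\[
\Big|\int_{\mathcal O}g\,Dc:D\zeta\Big|\le C\|\zeta\|\qquad\text{for all }\zeta\in C_c^\infty(\mathcal O)^d .
\]
Thus $\Div(g\nabla c_j)\in L^2(\mathcal O)$. Since $g$ is Lipschitz and positive, $c\in H^2_{\rm loc}(\mathcal O)^d$.
\end{proof}

The zero-average assumption of \cite{BF} can also be read as a constraint on the form domain. Let $\widehat A_\delta$ be the operator in $\cH\ominus\cH_\rb$ defined by the restriction of $Q_\delta$ to $\{\cM\eta^{II}=0\}$. Let $\widehat B_\delta$ be its inverse and $\hat\la_j(\delta)$ its eigenvalues. Under this reading, the regularity of $c$ plays no role.

\begin{theorem}\label{thm:constrained}
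For every thin domain, $\|(\widehat B_\delta-B_0)P_0\|\le C\delta$, and this order is exact if $\sigma\ne0$. If $d=1$, and $\la^0_j$ are the eigenvalues of $A_0$, then
\[
\|\widehat B_\delta-B_0\|\le C\delta,\qquad\sup_j\Big|\frac1{\hat\la_j(\delta)}-\frac1{\la_j^0}\Big|\le C\delta^2 .
\]
\end{theorem}

\begin{proof}
If a normalised $V$ satisfies the constraint, then $\zeta=-\Theta c-\cM r^{II}$. So $\|\zeta\|_{H^1}\le C$ by Lemma \ref{lem:leib}, and $\Lambda_F(\zeta)=O(\delta)$ by \eqref{Lambda}. The field $U^0$ satisfies the constraint. Hence Lemma \ref{lem:stretch} gives
\[
\|\widehat B_\delta F-U^0\|_\delta\le C\delta\qquad(F\in\cH_0,\ \|F\|\le1).
\]
This proves the first bound. The lower bound is obtained as in Theorem \ref{thm:upper}(iii).

Let $d=1$. Then $\Theta=0$, so $\eta^{II}=r^{II}-\cM r^{II}$ and $V=(\xi,0,\psi)+O(\delta)$. It follows that $\|(I-P_0)\widehat B_\delta^{1/2}\|\le C\delta$, and therefore $\|\widehat B_\delta-B_0\|\le C\delta$.

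By Lemma \ref{lem:stretch}, the errors in the strain, in the shear and in $U^0$ itself are $O(\delta)$ and orthogonal to the leading terms. Hence $Q_\delta(U^0,U^0)=(F,B_0F)+O(\delta^2)$, while $(F,U^0)=(F,B_0F)$. As in the conclusion of the proof of Theorem \ref{thm:main}, we obtain $\|P_0\widehat B_\delta P_0-B_0\|\le C\delta^2$. Finally, $P_0\widehat B_\delta P_0$ has the same nonzero eigenvalues as $\widehat B_\delta^{1/2}P_0\widehat B_\delta^{1/2}$. The latter operator differs from $\widehat B_\delta$ by at most $\|(I-P_0)\widehat B_\delta^{1/2}\|^2\le C\delta^2$ in norm. The min-max principle gives the eigenvalue estimate.
\end{proof}

\end{document}
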